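# The Euclidean distortion of persistence diagrams and multiparameter persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Persistence diagrams with at most $n$ points, under the bottleneck distance, embed bi-Lipschitzly into Hilbert space with distortion $O(\sqrt n)$, and this order is optimal. Persistence modules in $d\ge2$ parameters with presentations of size at most $N$, under the interleaving distance, embed with distortion $O_d(N)$. This order is also optimal, over every field. Such modules embed bi-Lipschitzly under the continuous matching distance as well.

## 1. Introduction

A map $F$ from a metric space $(X,\rho)$ to a Hilbert space has *distortion* at most $\kappa$ if, after rescaling $F$, we have $\rho(x,y)\le\|F(x)-F(y)\|\le\kappa\rho(x,y)$. Let $c_2(X,\rho)$ be the infimum of such $\kappa$. We identify points at distance zero. If $\rho$ can be infinite, $c_2$ means the supremum over the classes of points at finite mutual distance.

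Let $|\cdot|$ be the sup norm on $\mathbb R^D$, and let $\Delta\subsetneq\mathbb R^D$ be closed and nonempty. Let $\mathcal D_n(\Delta)$ be the set of multisets of at most $n$ points of $\mathbb R^D\setminus\Delta$. The *bottleneck distance* $d_B(x,y)$ is the least $t$ for which there is a partial matching of $x$ and $y$ with matched points within $t$ of each other and unmatched points within $t$ of $\Delta$. The usual space $\mathcal D_n$ of persistence diagrams is the case $D=2$, $\Delta=\{u:u_2\le u_1\}$.

Fix a field $\Bbbk$. Let $\mathcal M_d^N$ be the set of isomorphism classes of $\mathbb R^d$-indexed persistence modules that have a presentation with at most $N$ generators and relations in total. Let $d_I$ be the interleaving distance. The *matching distance* $d_{\mathcal M}$ is the supremum of the bottleneck distances between restrictions to lines $\tau\mapsto b+\tau v$ with $\min_iv_i=1$. It depends only on rank invariants, and $d_{\mathcal M}\le d_I$. See [13, §2] for these definitions.

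### Previous results

Mitra and Virk proved that $\mathcal D_n$ embeds coarsely into Hilbert space [15], and later gave explicit embeddings [16]. Majhi, Mitra and Virk [13, Theorem 4.3] construct, for each $\tau>0$, a $1$-Lipschitz map that separates diagrams at distance $t\ge\tau$ by at least
$$\tfrac1{16}\,3^{-n/2}\sqrt{\tau t}.$$
A variant has a nearly linear lower gauge, still with the factor $3^{-n/2}$. They deduce the same bound for modules on a finite net of slices [13, Theorem 4.6].

Bate and García Pulido [3] embed $\mathcal D_n(\Delta)$, with the $2$-Wasserstein metric, with distortion $O_D(n^{D+5/2})$. For $\mathcal D_n$ this is $O(n^{9/2})$, which gives $O(n^5)$ for $d_B$. Their proof uses Almgren's embedding of unordered tuples. Substituting the $O(n^2)$ embedding of Dym et al. [7] would lower the two exponents to $5/2$ and $3$.

Majhi, Mitra and Virk [14] computed the Assouad–Nagata dimension of modules of bounded presentation, under $d_I$ for all $d\ge2$ and under $d_{\mathcal M}$ for $d=2$, and deduced coarse embeddability. Finite Assouad–Nagata dimension does not imply bi-Lipschitz embeddability, as the infinite binary tree shows [4]. I know of no earlier bi-Lipschitz embedding of these spaces of modules.

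### New results

**Theorem A.** *For all $n\ge1$,*
$$\sqrt{Dn}\le c_2(\mathcal D_n(\Delta),d_B)\le C_D\sqrt n .$$
*In particular, there are an absolute constant $c>0$ and maps $\Phi:\mathcal D_n\to\ell_2$ with*
$$\frac{c}{\sqrt n}\,d_B(x,y)\le\|\Phi(x)-\Phi(y)\|\le d_B(x,y).$$
*Conversely, for every $1$-Lipschitz map of $\mathcal D_n$ into a Hilbert space and every $t>0$, some two diagrams at distance $t$ have images at distance at most $t/\sqrt{2n}$.*

So the best possible lower gauge has order $t/\sqrt n$ at every scale. Two consequences are immediate.

* Since $d_B\le W_p\le(2n)^{1/p}d_B$, the distortion under the $p$-Wasserstein metric is $O_D(n^{1/2+1/p})$. For $p=2$ this replaces the bound $O_D(n^{D+5/2})$ of [3] by $O_D(n)$.
* Consider modules with at most $n$ bars on each of $J$ slices. On each slice, apply $\Phi$ to the finite bars and append the sorted births of the infinite bars, divided by $\sqrt n$. Modules at sliced distance $t<\infty$ then have images at distance between $ct/\sqrt n$ and $\sqrt{2J}\,t$. This replaces the gauge of [13, Theorem 4.6] by a linear one, with no exponential factor.

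**Theorem B.** *For every field, every $d\ge2$ and every $N\ge1$,*
$$N/120\le c_2(\mathcal M_d^N,d_I)\le C_dN .$$

In one parameter the order is $\sqrt N$, by Theorem A and the isometry theorem. A second parameter therefore squares the distortion.

**Theorem C.** *For every field and all $d,N\ge1$, we have $c_2(\mathcal M_d^N,d_{\mathcal M})\le C(d,N)<\infty$.*

The constants $C_D$ and $C_d$ are large and have not been optimised. I do not determine the order of growth in Theorem C. The Hilbert space in Theorem B may be nonseparable, which is unavoidable over uncountable fields [14].

**Sources of ideas.** Summing maps over scales goes back to Assouad [2]. Switching each scale on only where it is needed is in the spirit of measured descent [9]. Lemma 1 is a variant of the linear bound for well-separated pair decompositions [6]. The norm in §3.3 is a discrete form of the weighted $\dot H^{-1}$ norm that linearises optimal transport [17]. The moves in §4.1 and Lemma 4 are versions of lemmas of [14]. Section 5 uses averaging by an invariant mean [1] and the spectral argument for relative property (T) of Margulis, Burger and Shalom [10, 5, 18].

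## 2. Conventions

We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $D$ in §3 and only on $d$ in §4. *Dyadic* numbers are the elements of $2^{\mathbb Z}$. Balls are closed.

Nonzero vectors in a Hilbert space satisfy
$$\Big\|\frac u{\|u\|}-\frac v{\|v\|}\Big\|\le\frac{2\|u-v\|}{\max(\|u\|,\|v\|)}.\tag{1}$$
For unit vectors $u_i,v_i$ with nonnegative entries, the inequality $1-\prod c_i\le\sum(1-c_i)$ for $c_i\in[0,1]$ gives
$$\Big\|\bigotimes u_i-\bigotimes v_i\Big\|^2\le\sum\|u_i-v_i\|^2.\tag{2}$$
The Gaussian kernel is positive definite, so every finite-dimensional Euclidean space has a map $\Gamma$ into the unit sphere of $\ell_2$ with $\langle\Gamma(z),\Gamma(z')\rangle=e^{-\|z-z'\|^2/2}$.

When we form a direct sum of infinitely many maps, we subtract from each its value at a fixed base point. Our Lipschitz estimates then show that the sum converges.

## 3. Proof of Theorem A

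We regard a diagram $x$ as a counting measure and put $\bar x=\operatorname{supp}x\cup\Delta$. For $k\ge0$ let
$$h_k(p,x)=\min\big(\operatorname{dist}(p,\Delta),\ \inf\{h\ge0:x(B(p,h))\ge k\}\big).$$
This is $1$-Lipschitz in $x$. Indeed, let $t=d_B(x,y)$. If $h_k(p,x)+t<\operatorname{dist}(p,\Delta)$, then the $k$ points of $x$ nearest to $p$ are matched to points of $y$, so $h_k(p,y)\le h_k(p,x)+t$. Otherwise this inequality is trivial. In particular $\operatorname{dist}(p,\bar x)=h_1(p,x)$ is $1$-Lipschitz in $x$.

### 3.1. Active cells

**Lemma 1.** *Let $L\ge1$, let $m\ge1$ be an integer, and let $x$ have at most $n$ points. Consider the pairs $(p,r)$, with $r$ dyadic and $p\in r\mathbb Z^D$, such that $B(p,Lr)$ contains two submultisets of $x$, each of size at least $m$, at distance at least $r/2$ from each other. There are at most $C(D,L)\,n/m$ such pairs.*

*Proof.* Assume $x$ has at least $m$ points. A ball of radius $Lr$ is covered by $J=J(D,L)$ sets of diameter at most $r/32$. Put $m'=\lceil m/J\rceil$. For $a\in x$, let $\varrho(a)$ be the least radius with $x(B(a,\varrho(a)))\ge m'$.

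Go through the points in order of nondecreasing $\varrho$, and keep a point if its ball is disjoint from those of the points already kept. The kept set $Y$ has at most $n/m'$ elements, and $\operatorname{dist}(a,Y)\le2\varrho(a)$ for all $a\in x$. Enumerate $Y$ as $c_1,c_2,\dots$, choosing each $c_j$ to maximise $\lambda_j=\operatorname{dist}(c_j,\{c_1,\dots,c_{j-1}\})$, with $\lambda_1=\infty$. For each $\lambda>0$, every point of $Y$ is within $\lambda$ of some $c_j$ with $\lambda_j>\lambda$.

Let $(p,r)$ be a pair as in the statement. Each of the two submultisets contains a point with $\varrho\le r/32$. These two points are within $r/8$ of points $c_i,c_j$ with $\lambda_i,\lambda_j>r/16$. Necessarily $i\ne j$, say $i<j$. Then
$$r/16<\lambda_j\le|c_i-c_j|\le3Lr,\qquad |p-c_j|\le2Lr .$$
For each $j$, the number of pairs $(p,r)$ with $r/16<\lambda_j\le3Lr$ and $|p-c_j|\le2Lr$ is bounded in terms of $D$ and $L$. ∎

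A *cell* is a pair $Q=(p,r)$ with $r$ dyadic, $p\in r\mathbb Z^D$ and $\operatorname{dist}(p,\Delta)>5r$. Put $K=2^{14}$. Let $Z_Q$ be the set of $z\in\mathcal D_n(\Delta)$ for which there are $a\in z$ and $b\in\bar z$ with
$$a,b\in B(p,2Kr),\qquad|a-b|\ge r,\qquad\operatorname{dist}(a,\Delta)\ge r .$$
Define
$$\alpha_Q(x)=\min\big(1,\,(2-8\,d_B(x,Z_Q)/r)_+\big),$$
with $\alpha_Q=0$ if $Z_Q$ is empty. This function is $8/r$-Lipschitz. Call $Q$ *active* for $x$ if $\alpha_Q(x)>0$. Also put
$$m_Q(x)=\min\big(x(B(p,3r)),\ x(B(p,5r)\setminus B(p,4r))\big),\qquad\Lambda_Q(x)=\big(2+\log_2(1+m_Q(x))\big)^2 .$$

**Lemma 2.** *The sum of $\Lambda_Q(x)^2$ over the cells active for $x$, at all scales together, is $\lesssim n$.*

*Proof.* If $Q$ is active, then $x$ is within $r/4$ of a member of $Z_Q$. So there are $a\in x$ and $b\in\bar x$ in $B(p,3Kr)$ with $|a-b|\ge r/2$ and $\operatorname{dist}(a,\Delta)\ge r/2$.

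If $b\in\Delta$, then $r/2\le\operatorname{dist}(a,\Delta)\le6Kr$, and each $a$ accounts for $O(1)$ such cells. The cells with $b\in x$ are counted by Lemma 1 with $m=1$. So there are $\lesssim n$ active cells.

Lemma 1 also shows that $m_Q(x)\ge2^j$ for $\lesssim n2^{-j}$ cells. The claim follows because $\sum_j(j+3)^42^{-j}<\infty$. ∎

### 3.2. Recording the local mass

Let $\Sigma=\{0,1,2,4,8,\dots\}$. For an integer $k\ge0$, let $[k]$ be the largest element of $\Sigma$ not exceeding $k$. Thus $[k]\le k\le2[k]$.

For a cell $Q=(p,r)$ and $s\in\Sigma$, let $\ell_s(x)$ be the length of the interval
$$\{\tau\in[2,5]:[x(B(p,\tau r))]=s\}.$$
Its endpoints are numbers $h_k(p,x)/r$ truncated to $[2,5]$, so $\ell_s$ is $2/r$-Lipschitz. Since $\sum_s\ell_s=3$, the vector $(\ell_s(x)^2)_s\in\ell_2(\Sigma)$ is $12/r$-Lipschitz in $x$.

On one of the intervals $[2,3]$ and $[4,5]$, the count $x(B(p,\tau r))$ varies by at most $m_Q(x)$. There its rounding takes at most $2+\log_2(1+m_Q(x))$ values. Hence $\|(\ell_s(x)^2)_s\|\ge1/\Lambda_Q(x)$.

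Let $w_Q(x)$ be the normalisation of this vector. Introduce an extra symbol $*$, and define the unit vector
$$v_Q(x)=\cos\big(\tfrac\pi2\alpha_Q(x)\big)\,e_*+\sin\big(\tfrac\pi2\alpha_Q(x)\big)\,w_Q(x)\in\ell_2(\Sigma\cup\{*\}).$$
Let $t=d_B(x,y)$. If $Q$ is active for $x$, then (1) gives $\|v_Q(x)-v_Q(y)\|\lesssim\Lambda_Q(x)\,t/r$, and likewise if it is active for $y$. If it is active for neither, both vectors equal $e_*$.

A *pattern* $\sigma$ at scale $r$ assigns a value $\sigma_p\in\Sigma\cup\{*\}$ to each cell $(p,r)$, with $P_\sigma=\{p:\sigma_p\ne*\}$ finite. Put
$$V^r_x(\sigma)=\prod_p v_{(p,r)}(x)(\sigma_p).$$
This is a unit vector indexed by patterns. By (2) and Lemma 2,
$$\sum_r r^2\,\|V_x^r-V_y^r\|^2\lesssim nt^2.\tag{3}$$

Say that $\sigma$ *fits* $x$ if $V_x^r(\sigma)>0$. In that case $P_\sigma$ consists of cells active for $x$, it contains every cell of scale $r$ with $\alpha_Q(x)=1$, and
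$$\tfrac12\,x(B(p,2r))\le\sigma_p\le x(B(p,5r))\qquad(p\in P_\sigma).\tag{4}$$

### 3.3. The embedding and its Lipschitz constant

For a pattern $\sigma$ at scale $r$, let $T_\sigma$ be the space of functions $\phi:r\mathbb Z^D\to\mathbb R$ that vanish off $P_\sigma$. Give it the Euclidean norm
$$\|\phi\|_\sigma^2=\sum_{p\in P_\sigma}\Big(\sigma_p^2\,g_p(\phi)^2+\frac{\phi(p)^2}{|P_\sigma|}\Big),\qquad g_p(\phi)=\Big(\sum_{q\in r\mathbb Z^D,\ |q-p|=r}(\phi(q)-\phi(p))^2\Big)^{1/2} .$$
Let $\hat\phi$ be the extension of $\phi$ to $\mathbb R^D$ by multilinear interpolation on each lattice cube. It vanishes on $\Delta$. A diagram defines the functional $z_\sigma(x):\phi\mapsto\int\hat\phi\,dx$, a point of the Euclidean space dual to $T_\sigma$. Set
$$F_r(x)=r\bigoplus_\sigma V_x^r(\sigma)\,\Gamma(z_\sigma(x)),\qquad f_Q(x)=\alpha_Q(x)\min\big(\operatorname{dist}(p,\bar x),3r\big).$$
The embedding $F$ is the direct sum of all the $F_r$ and all the $f_Q$. Its target is separable. We have $\|F_r(x)\|=r$, and
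$$\|F_r(x)-F_r(y)\|^2=r^2\|V_x^r-V_y^r\|^2+2r^2\sum_\sigma V_x^r(\sigma)V_y^r(\sigma)\Big(1-e^{-\|z_\sigma(x)-z_\sigma(y)\|^2/2}\Big).\tag{5}$$

**Lemma 3.** *If $\sigma$ fits $x$ and $t=d_B(x,y)\le r$, then $\|z_\sigma(x)-z_\sigma(y)\|\lesssim|P_\sigma|^{1/2}\,t/r$.*

*Proof.* Take an optimal matching, and pair each unmatched point with a nearest point of $\Delta$. This gives pairs $(a,b)$ with $a\in\bar x$, $b\in\bar y$ and $|a-b|\le t$.

On a lattice cube with no vertex in $P_\sigma$, the function $\hat\phi$ vanishes. On a cube with a vertex $p\in P_\sigma$, it is $2Dg_p(\phi)/r$-Lipschitz. Following the segment from $a$ to $b$, we get
$$|\hat\phi(a)-\hat\phi(b)|\lesssim\frac tr\sum_{p\in P_\sigma,\ |p-a|\le2r}g_p(\phi).$$
The sum is empty when $a\in\Delta$. Summing over the pairs, and using (4) and Cauchy–Schwarz,
$$\Big|\int\hat\phi\,d(x-y)\Big|\lesssim\frac tr\sum_{p\in P_\sigma}\sigma_pg_p(\phi)\le\frac tr\,|P_\sigma|^{1/2}\|\phi\|_\sigma .\qquad∎$$

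Let $A_r$ be the number of cells of scale $r$ that are active for $x$. Since $\sum_\sigma V_x^r(\sigma)V_y^r(\sigma)\le1$, the last term of (5) is $\lesssim A_rt^2$. For $t\le r$ this follows from Lemma 3. For $t>r$ the term is at most $2r^2$, and it vanishes if $A_r=0$. By Lemma 2, $\sum_rA_r\lesssim n$.

Each $f_Q$ is $25$-Lipschitz, and $\lesssim n$ of them are nonzero at $x$ or $y$. Together with (3), this proves
$$\|F(x)-F(y)\|\lesssim\sqrt n\;d_B(x,y).$$

### 3.4. Separation

Let $t=d_B(x,y)>0$, and choose a dyadic $r$ with $40r<t\le80r$. We show that $\|F(x)-F(y)\|\gtrsim r$.

Call a point *high* if its distance to $\Delta$ exceeds $40r$. Join a point of $x$ to a point of $y$ if they are within $40r$. No matching in this bipartite graph covers all the high points. By the Mendelsohn–Dulmage theorem [12], if the high points of each side could be covered separately, they could be covered simultaneously. So by Hall's theorem, after possibly exchanging $x$ and $y$, some nonempty multiset $S$ of high points of $x$ satisfies
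$$y(S^+)<|S|,\qquad S^+=\{u:\operatorname{dist}(u,S)\le40r\}.\tag{6}$$
Take $S$ minimal. Then $S$ cannot be split into two nonempty parts more than $80r$ apart, since one part would again satisfy (6).

**Case 1: for every $a\in S$ there is $b\in\bar x$ with $r\le|a-b|\le Kr$.**

Let $\sigma$ be a pattern at scale $r$ that fits both $x$ and $y$. For lattice points put $u(p)=\operatorname{dist}(p,S)/r$ and
$$\phi(p)=\min\big(1,\ (32-u(p))_+/24\big).$$
If $u(p)\le32$, then $(p,r)$ is a cell and $x\in Z_{(p,r)}$, so $p\in P_\sigma$. Hence $\phi\in T_\sigma$.

We have $0\le\hat\phi\le1$, with $\hat\phi=1$ on $S$ and $\hat\phi=0$ off $S^+$. So (6) gives
$$\int\hat\phi\,d(x-y)\ge1+\int\hat\phi\,d(x-S)+\int_{S^+}(1-\hat\phi)\,dy .$$
Suppose $p\in P_\sigma$ and $g_p(\phi)\ne0$. Then $7\le u(p)\le33$.

* If $u(p)\le20$, the ball $B(p,5r)$ misses $S$, and $\hat\phi\ge\frac14$ on it.
* If $u(p)>20$, this ball lies in $S^+$, and $1-\hat\phi\ge\frac14$ on it.

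By (4), each of $x$ and $y$ has at least $\sigma_p$ points in the ball. The balls have overlap at most $11^D$, and $g_p(\phi)\le3^{D/2}$. Therefore
$$\int\hat\phi\,d(x-y)\gtrsim1+\sum_{p\in P_\sigma}\sigma_pg_p(\phi)\ge\|\phi\|_\sigma .$$
So $\|z_\sigma(x)-z_\sigma(y)\|\ge c_D>0$ for every pattern that fits both diagrams. It follows that $\langle F_r(x),F_r(y)\rangle\le r^2e^{-c_D^2/2}$, and hence $\|F_r(x)-F_r(y)\|\gtrsim r$.

**Case 2: some $a\in S$ has no such $b$.**

By minimality, every point of $S$ is at distance less than $r$ from $a$. Put
$$R_0=\min\{|a-b|:b\in\bar x,\ |a-b|\ge r\}.$$
Then $Kr<R_0\le\operatorname{dist}(a,\Delta)$. So an optimal matching sends every point of $S$ to a point of $y$. By (6), one of these points, say $c$, lies outside $S^+$. Thus $40r<|c-a|\le81r$. Assume $c_1-a_1>40r$; the other coordinates and signs are treated in the same way.

Choose a dyadic $R$ with $10R\le R_0<20R$. Then $R>640r$, so $t<R/8$ and $|c-a|<R/2$. Choose $p\in R\mathbb Z^D$ with $2R\le p_1-a_1<3R$ and $|p_i-a_i|\le R/2$ for $i\ne1$. Then $Q=(p,R)$ is a cell and $x\in Z_Q$, so $\alpha_Q(x)=\alpha_Q(y)=1$.

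Every point of $\bar x$ is either within $r$ of $a$ or at least $7R$ from $p$. Hence
$$f_Q(x)\ge p_1-a_1-r,\qquad f_Q(y)\le|p-c|=p_1-c_1<p_1-a_1-40r .$$
So $|f_Q(x)-f_Q(y)|\ge39r$. This proves the upper bound in Theorem A.

### 3.5. Optimality

Take $n$ cubes of side $t$ that are more than $t$ from each other and from $\Delta$, and place one point in each. This gives an isometric copy of $([0,t]^{Dn},|\cdot|)$ in $\mathcal D_n(\Delta)$. It is always possible for small $t$, and in $\mathcal D_n$ it is possible for every $t$.

A $1$-Lipschitz map $\Phi$ from this cube to a Hilbert space is differentiable almost everywhere, by Rademacher's theorem. Averaging over signs $\varepsilon_i=\pm1$ gives
$$\sum_i\|\partial_i\Phi\|^2=\mathbb E\,\Big\|\sum_i\varepsilon_i\partial_i\Phi\Big\|^2\le1 .$$
So for some $i$ the mean of $\|\partial_i\Phi\|$ is at most $(Dn)^{-1/2}$. By Fubini's theorem, some segment of length $t$ in direction $i$ has an image of length at most $t/\sqrt{Dn}$. This completes the proof of Theorem A. ∎

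## 4. The upper bound in Theorem B

In §§4.1–4.2, $\rho$ is either $d_I$ or $d_{\mathcal M}$. Fix a class $X\subseteq\mathcal M_d^N$ of modules at finite mutual distance. For $u\in\mathbb R^d$ and a scalar $\varepsilon$, write $u+\varepsilon$ for $u+(\varepsilon,\dots,\varepsilon)$. Let $\operatorname{rk}_M(u,v)$ be the rank of $M(u)\to M(v)$.

If $\rho(M,M')<\varepsilon$, then
$$\operatorname{rk}_M(u-\varepsilon,v+\varepsilon)\le\operatorname{rk}_{M'}(u,v).\tag{7}$$
For $d_I$ this holds for all $u\le v$, because the first map factors through the second. For $d_{\mathcal M}$ it holds when $u\le v$ lie on a line of direction $(1,\dots,1)$, by matching the bars on that line.

### 4.1. Jumps and moves

Call $a\in\mathbb R$ a *jump* of $M$ if there are $i$ and $u$, with $u_i=a$, such that $M(u-\varepsilon e_i)\to M(u)$ fails to be an isomorphism for all small $\varepsilon>0$. Let $S(M)$ be the set of jumps. Every jump is a coordinate of the grade of a generator or relation, so $|S(M)|\le dN$. Let $a(M)=(a_1(M),a_2(M),\dots)$ list the jumps in increasing order.

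Changing one coordinate at a time shows that $M(u)\to M(v)$ is an isomorphism whenever no interval $(u_i,v_i]$ meets $S(M)$. In particular, $M$ is determined by its restriction to $S^d$, for any finite $S\supseteq S(M)$.

For such an $S$ and a nondecreasing $\varphi:S\to\mathbb R$, put $\psi(\tau)=\max\{a\in S:\varphi(a)\le\tau\}$. The *move* of $M$ along $\varphi$ is
$$M^\varphi(u)=M(\psi(u_1),\dots,\psi(u_d)),$$
taken to be $0$ if some $\psi(u_i)$ is undefined. This operation is exact, and it takes a free module of rank one to a free module of rank at most one. So $M^\varphi\in\mathcal M_d^N$.

Put $h=\max_{a\in S}|\varphi(a)-a|$. Then $\psi(\tau)\le\tau+h$, and $\psi(\tau)$ is at least every element of $S$ that is at most $\tau-h$. So the structure maps of $M$ give maps $M(u-h)\to M^\varphi(u)\to M(u+h)$, which form an interleaving. Thus $M^\varphi\in X$, and
$$S(M^\varphi)\subseteq\varphi(S),\qquad\rho(M,M^\varphi)\le\max_{a\in S}|\varphi(a)-a|.\tag{8}$$

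Let $Y_R$ be the set of modules in $X$ whose distinct jumps are at least $R$ apart.

**Lemma 4.** *Let $P,P'\in Y_R$ with $\rho(P,P')<R/16$. Then $P$ and $P'$ have equally many jumps, and $|a(P)-a(P')|\le3\rho(P,P')$. If $\rho=d_I$, then also $d_I(P,P')\le|a(P)-a(P')|$.*

*Proof.* Let $\rho(P,P')<\varepsilon<R/16$. Suppose a jump $a$ of $P$, witnessed by $i$ and $u$, is more than $3\varepsilon$ from $S(P')$. For $j\ne i$, we may change $u_j$ without crossing a jump of $P$. So we may assume that each such $u_j$ is at least $R/4$ from $S(P)\cup S(P')$.

Then $P(u-2\varepsilon)\to P(u+2\varepsilon)$ is not an isomorphism. On the other hand, $P'$ is constant between $u-3\varepsilon$ and $u+3\varepsilon$, say of dimension $e$. By (7), $\operatorname{rk}_P(u-2\varepsilon,u+2\varepsilon)\ge e$, and
$$\dim P(u\pm2\varepsilon)=\operatorname{rk}_P(u\pm2\varepsilon-\varepsilon,\ u\pm2\varepsilon+\varepsilon)\le e .$$
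So the map is an isomorphism, a contradiction. Hence each jump of either module is within $3\varepsilon$ of a jump of the other. As $6\varepsilon<R$, this is an increasing bijection. Letting $\varepsilon\downarrow\rho(P,P')$ gives the first claim.

Let $\rho=d_I$, and let $P''$ be the move of $P$ along this bijection. By (8), $P''$ and $P'$ are $R/4$-interleaved. Both are constant between $u$ and $u+R/2$, for every $u\in S(P')^d$. So the interleaving induces an isomorphism of their restrictions to $S(P')^d$. Thus $P''\cong P'$, and (8) gives the second claim. ∎

### 4.2. Position coordinates

For $1\le k\le dN$ put
$$X_k=\{P\in X:|S(P)|\le k\},\qquad\delta_k(M)=\rho(M,X_k).$$
By (8), $X_1$ is nonempty. So the $\delta_k$ are finite and $1$-Lipschitz. They are nonincreasing in $k$, and $\delta_{dN}=0$.

A module with no jumps is zero. A module with the single jump $a$ is free, with all generators at $(a,\dots,a)$. Free modules of different ranks are at infinite distance, so $X_1$ is a point or is isometric to $\mathbb R$. Let $\theta_\infty:X\to\mathbb R$ be a $1$-Lipschitz extension [11] of an isometric embedding of $X_1$.

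For $R$ dyadic, $1\le j\le dN$ and $p\in R\mathbb Z$, define on $Y_R$
$$\theta_{R,j,p}(P)=(R-|a_j(P)-p|)_+,$$
with value $0$ if $P$ has fewer than $j$ jumps. By Lemma 4, each such function $\theta$ is $16$-Lipschitz. Extend it to $X$ by
$$\theta(M)=\sup_{P\in Y_R}\big(\theta(P)-32\rho(M,P)\big)_+.\tag{9}$$
The extension is $32$-Lipschitz, with values in $[0,R]$. Only modules $P$ with $\rho(M,P)<R/32$ contribute to it. So by Lemma 4, for fixed $M,R,j$, at most three values of $p$ give $\theta_{R,j,p}(M)\ne0$.

Fix a $2$-Lipschitz function $\lambda:\mathbb R\to[0,1]$ that equals $1$ on $[1,5]$ and vanishes off $(\frac12,6)$. Put $\beta_R(M)=\max_k\lambda(\delta_k(M)/R)$ and
$$\Theta(M)=\theta_\infty(M)\oplus\big(\beta_R(M)\,\theta_{R,j,p}(M)\big)_{R,j,p}.$$
For each $M$, we have $\beta_R(M)\ne0$ for $\lesssim N$ values of $R$. So $\lesssim N^2$ coordinates are nonzero at $M$. Each is $O(1)$-Lipschitz, so $\Theta$ is $O(N)$-Lipschitz.

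**Lemma 5.** *Let $P,P'\in X_k$ be within $\zeta$ of $M,M'$ respectively.*

*(i) If $k=1$, then $\|\Theta(M)-\Theta(M')\|\ge\rho(M,M')-4\zeta$.*

*(ii) Let $k\ge2$ and $\delta=\delta_{k-1}(M)>0$. Suppose $\zeta\le\delta/4$ and $|\delta_{k-1}(M')-\delta|\le\delta/4$. Let $R\in(\delta/4,\delta/2]$ be dyadic. Then $P$ and $P'$ lie in $Y_R$ and have exactly $k$ jumps, $\beta_R(M)=\beta_R(M')=1$, and*
$$\|\Theta(M)-\Theta(M')\|\ge\tfrac12\min\big(R,|a(P)-a(P')|\big)-64\zeta .$$

*Proof.* For (i), use $\theta_\infty$.

In (ii), both $P$ and $P'$ are at distance at least $\delta/2\ge R$ from $X_{k-1}$. So each has exactly $k$ jumps. These are at least $R$ apart, since a move can merge two consecutive jumps. Both $\delta_{k-1}(M)/R$ and $\delta_{k-1}(M')/R$ lie in $[1,5]$, so the two cutoffs equal $1$. Finally, for real $a,a'$,
$$\max_{p\in R\mathbb Z}\big|(R-|a-p|)_+-(R-|a'-p|)_+\big|\ge\tfrac12\min(R,|a-a'|),$$
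as one checks for $a,a'$ in equal, adjacent or nonadjacent lattice intervals. Passing from $P,P'$ to $M,M'$ costs at most $64\zeta$. ∎

### 4.3. Restricting a module to a grid

From now on in §4, $\rho=d_I$. Fix a dyadic $s$ and a power of two $m\ge16$. Put
$$r=ms,\qquad\varepsilon=s/(8d).$$
For $g\in s\mathbb Z$, let $A_g$ be the set of modules in $X$ with no jump in $[g-s,g+s]$, and put
$$w_g(M)=\min\big(1,\,(2-2\,d_I(M,A_g)/\varepsilon)_+\big).$$
This function is $2/\varepsilon$-Lipschitz. For each $M$ it equals $1$ for all but at most $3dN$ values of $g$.

Split $s\mathbb Z$ into *blocks* $B_j=s\mathbb Z\cap[jr,(j+1)r)$ of $m$ points each. A *grid* is a sequence $G=(g_j)\in\Omega=\prod_{j\in\mathbb Z}B_j$. Let $L_G(M)$ be the $\mathbb Z^d$-indexed module whose value at $(j_1,\dots,j_d)$ is
$$\operatorname{im}\big(M(u-s/2)\to M(u+s/2)\big),\qquad u=(g_{j_1},\dots,g_{j_d}).$$
Since $S(M)$ is finite, the isomorphism class $[L_G(M)]$ depends, for fixed $M$, on only finitely many of the $g_j$.

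**Lemma 6.** *(i) If $L_G(M)\cong L_G(M')$, then $d_I(M,M')\le5r$.*

*(ii) If $d_I(M,M')<\varepsilon$ and $w_{g_j}(M)\,w_{g_j}(M')>0$ for all $j$, then $L_G(M)\cong L_G(M')$.*

*Proof.* (i) Extend $L_G(M)$ to an $\mathbb R^d$-indexed module $\hat M$ by rounding each coordinate down to the grid. Consecutive grid points are less than $2r$ apart. With $h=2r+s/2$, the structure maps of $M$ give an $h$-interleaving $M(u-h)\to\hat M(u)\to M(u+h)$. The same holds for $M'$, and $2h\le5r$.

(ii) Fix $u\in\mathbb R^d$ with all coordinates in $G$. For $a\in[0,s]^d$ put $\mu(a)=\operatorname{rk}_M(u-a,u+a)$. This is nonincreasing in $a$. For each $i$, choose $P_i\in A_{u_i}$ with $d_I(M,P_i)<\varepsilon$.

Suppose all coordinates of $a$ are at least $2\varepsilon$. Let $a'$ be $a-\varepsilon$ with its $i$-th coordinate replaced by $s$. By (7), and because $P_i$ has no jump within $s$ of $u_i$,
$$\mu(a)\le\operatorname{rk}_{P_i}(u-a+\varepsilon,\,u+a-\varepsilon)=\operatorname{rk}_{P_i}(u-a',u+a')\le\mu(a'-\varepsilon).$$
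Start from $a=(s/4,\dots,s/4)$ and apply this for $i=1,\dots,d$ in turn. Since $2d\varepsilon=s/4$, every step is allowed, and all coordinates end up at least $3s/4$. So $\mu$ takes the same value at $(s/4,\dots,s/4)$ and at $(3s/4,\dots,3s/4)$.

For scalars $b,c\in[s/4,3s/4]$, let $I_{b,c}(M)$ be the grid module $u\mapsto\operatorname{im}(M(u-b)\to M(u+c))$. By the previous paragraph, its dimension at each point does not depend on $b$ or $c$. Decreasing $b$ gives an inclusion and increasing $c$ gives a surjection, so all these maps are isomorphisms. In particular $I_{b,c}(M)\cong L_G(M)$. The same holds for $M'$.

An $\varepsilon$-interleaving induces morphisms
$$I_{s/2,\,s/2}(M)\to I_{s/2-\varepsilon,\,s/2+\varepsilon}(M')\to I_{s/2-2\varepsilon,\,s/2+2\varepsilon}(M).$$
Their composite is induced by the structure maps of $M$, so it is an isomorphism. Hence $L_G(M)$ injects into $L_G(M')$. By symmetry the pointwise dimensions agree, so this injection is an isomorphism. ∎

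Call $M$ *$(s,m)$-good* if every block contains at least $m/2$ points $g$ with $w_g(M)=1$. Every module is good when $m\ge6dN$.

**Lemma 7.** *If $M$ is not $(s,m)$-good, then $\delta_k(M)\in[s/(16d),18s]$ for at least $m/16$ indices $k$.*

*Proof.* Let $l$ be the least index with $\delta_l(M)<\varepsilon/2$, and choose $P\in X_l$ with $d_I(M,P)<\varepsilon/2$. If $w_g(M)<1$, then $P$ has a jump in $[g-s,g+s]$. Each jump lies in at most three such intervals. So some interval of length $(m+1)s$ contains more than $m/6$ jumps of $P$. In particular $l>m/6$.

Cut this interval into $m/16$ equal pieces, each of length at most $17s$. Move the jumps in each piece to its left endpoint. The resulting module has at most $l-m/6+m/16\le l-m/16$ jumps, and it is within $18s$ of $M$. So $\varepsilon/2\le\delta_k(M)\le18s$ for $l-m/16\le k<l$. ∎

### 4.4. The embedding

Put $K=2^{15}d$. Let $Z_{s,m}$ be the set of $(s,m)$-good modules for which $\delta_k\in[s/K,Ks]$ for at least $m/32$ indices $k$. Put
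$$\chi_{s,m}(M)=\big(1-2K\,d_I(M,Z_{s,m})/s\big)_+,$$
with $\chi_{s,m}=0$ if $Z_{s,m}$ is empty.

If $\chi_{s,m}(M)>0$, then $\delta_k(M)\in[s/(2K),2Ks]$ for at least $m/32$ indices. Each index qualifies for $O(1)$ values of $s$. Summing a geometric series in $m$ for each $s$, we obtain
$$\sum_{(s,m):\ \chi_{s,m}(M)>0}m\lesssim N.\tag{10}$$

If $\chi_{s,m}(M)>0$, then $M$ is also within $\varepsilon/4$ of a good module. So $\sum_{g\in B_j}w_g(M)^2\ge m/8$ for every block. Give $\Omega$ the uniform product probability measure, and put
$$V_M(G)=\prod_j\frac{\sqrt m\,w_{g_j}(M)}{\big(\sum_{g\in B_j}w_g(M)^2\big)^{1/2}} .$$
All but finitely many factors are identically $1$, and $V_M$ is a unit vector in $L_2(\Omega)$. For two such modules at distance $t$, (1) and (2) give
$$\|V_M-V_{M'}\|^2\le\frac{32}m\sum_g\big(w_g(M)-w_g(M')\big)^2\lesssim\frac{Nt^2}{ms^2}.\tag{11}$$

Let $\mathcal T$ be the set of isomorphism classes of pointwise finite-dimensional $\mathbb Z^d$-indexed modules. Define $F_{s,m}(M)\in L_2(\Omega;\ell_2(\mathcal T))$ by
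$$F_{s,m}(M)(G)=r\,\chi_{s,m}(M)\,V_M(G)\,e_{[L_G(M)]},$$
and put $F_{s,m}(M)=0$ where $\chi_{s,m}(M)=0$. This is a simple function of $G$. The embedding is
$$F=\Theta\oplus\bigoplus_{s,m}F_{s,m}.$$

**Lipschitz bound.** Let $t=d_I(M,M')$, and suppose $\chi_{s,m}$ is positive at $M$ or at $M'$. Then $m\lesssim N$ by (10). We claim that
$$\|F_{s,m}(M)-F_{s,m}(M')\|^2\lesssim Nmt^2 .$$

* If $t\ge\varepsilon$, the left side is at most $4r^2\lesssim m^2t^2$.
* If one cutoff vanishes, the left side is $r^2|\chi_{s,m}(M)-\chi_{s,m}(M')|^2\lesssim m^2t^2$.
* Otherwise, by Lemma 6(ii), the labels $[L_G(M)]$ and $[L_G(M')]$ agree wherever $V_MV_{M'}\ne0$. So the left side equals $r^2\|\chi_{s,m}(M)V_M-\chi_{s,m}(M')V_{M'}\|^2$. By (11) this is $\lesssim(m^2+Nm)t^2$.

This proves the claim. Summing it by (10), and adding $\Theta$, shows that $F$ is $O(N)$-Lipschitz.

**Separation.** Let $t>0$, and choose a dyadic $r$ with $5r<t\le10r$. Suppose that $M$ or $M'$ lies in some $Z_{s,m}$ with $sm=r$. By Lemma 6(i), the vectors $F_{s,m}(M)$ and $F_{s,m}(M')$ are orthogonal. One of them has norm $r$, so $\|F(M)-F(M')\|\ge t/10$.

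Suppose now that neither module lies in such a set. Let $m\ge16$ be the least power of two for which $M$ is $(r/m,m)$-good. If $m>16$, then Lemma 7, applied to $(2r/m,m/2)$, gives $M\in Z_{r/m,m}$. So $m=16$. Put $s=r/16$. Since $M$ is $(s,16)$-good but not in $Z_{s,16}$, no $\delta_k(M)$ lies in $[s/K,Ks]$. The same holds for $M'$.

Put $\zeta=s/K$, and note that $80s<t\le160s$. Let $k$ be the least index with $\delta_k(M)<\zeta$. Then $\delta_k(M')<\zeta+t\le Ks$, so $\delta_k(M')<\zeta$ too. Choose $P,P'\in X_k$ within $\zeta$ of $M,M'$.

If $k=1$, Lemma 5(i) gives $\|\Theta(M)-\Theta(M')\|\ge t/2$. If $k\ge2$, then $\delta_{k-1}(M)>Ks>200t$, so Lemma 5(ii) applies with $R>50t$. Since $d_I(P,P')\le2t<R/16$, Lemma 4 gives $|a(P)-a(P')|\ge d_I(P,P')\ge t-2\zeta$. Hence
$$\|\Theta(M)-\Theta(M')\|\ge t/2-65\zeta\ge t/4 .$$
This proves $c_2(\mathcal M_d^N,d_I)\lesssim N$. ∎

## 5. The lower bound in Theorem B

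The bound is trivial for $N\le120$. Assume $N>120$, and put $q=\lfloor(N-4)/3\rfloor$. It suffices to prove $c_2\ge q/38$, because $q/38\ge(N-6)/114\ge N/120$.

Let $\Bbbk_0$ be the prime field of $\Bbbk$. Let $U$ be the group of lower unitriangular matrices over $\Bbbk_0$, with rows and columns indexed by $0,\dots,q$. For $g\in U$, let $\operatorname{bw}(g)$ be the least $b\ge0$ such that the $(i,j)$ entries of both $g$ and $g^{-1}$ vanish whenever $i-j>b$. Thus $\operatorname{bw}(g)\le q$.

### 5.1. A copy of $U$ among the modules

Let $W=\Bbbk^{q+1}$, with basis $e_0,\dots,e_q$. For $0\le i\le q+2$ put
$$\gamma_i=10q\,(i+1,\ q+3-i,\ 0,\dots,0)\in\mathbb R^d .$$
Let $M_g$ have generators $e_0,\dots,e_q$ at the origin and the following relations:

* $e_i$ at the grade $\gamma_i$, for $0\le i\le q$;
* $e_0+\dots+e_q$ at the grade $\gamma_{q+1}$;
* $ge_i$ at the grade $\gamma_{q+2}+(i,\dots,i)$, for $0\le i\le q$.

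This presentation has size $3q+4\le N$.

**Lemma 8.** $d_I(M_g,M_h)=\operatorname{bw}(g^{-1}h)$.

*Proof.* Let $R_g(u)\subseteq W$ be the span of the relations of grade at most $u$. Let $0\le\varepsilon\le q$. No relation is present at $(2\varepsilon,\dots,2\varepsilon)$. So an $\varepsilon$-interleaving is the same thing as an invertible linear map $A:W\to W$ with
$$AR_g(u)\subseteq R_h(u+\varepsilon),\qquad A^{-1}R_h(u)\subseteq R_g(u+\varepsilon)\qquad\text{for all }u .$$

For $i\ne j$ we have $\gamma_j\not\le\gamma_i+2q$. The conditions at $\gamma_0,\dots,\gamma_{q+1}$ therefore say that $A$ preserves the lines spanned by each $e_i$ and by their sum. That is, $A$ is a scalar.

The remaining conditions say that $ge_i$ lies in the span of the $he_j$ with $j\le i+\varepsilon$, and the same with $g$ and $h$ exchanged. This holds exactly when $\operatorname{bw}(g^{-1}h)\le\varepsilon$. ∎

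### 5.2. The distortion of $U$

Let $F$ map $U$ to a Hilbert space, with
$$\operatorname{bw}(g^{-1}h)\le\|F(g)-F(h)\|\le\kappa\operatorname{bw}(g^{-1}h).$$
The discrete group $U$ is nilpotent, so it has a right-invariant mean. The map $F$ is bounded. Averaging $\langle F(ug),F(uh)\rangle$ over $u$ gives a positive semidefinite kernel in $(g,h)$ that is invariant under left translation. By the GNS construction there are a unitary representation $\pi$ of $U$ and a vector $\xi$ with
$$\operatorname{bw}(g)\le\|\pi(g)\xi-\xi\|\le\kappa\operatorname{bw}(g).\tag{12}$$

Let $V$ be the $\Bbbk_0$-span of $e_1,\dots,e_q$. For $x\in V$, let $v_x\in U$ send $e_0$ to $e_0+x$ and fix $e_1,\dots,e_q$. These elements form a normal abelian subgroup. So the vectors fixed by all the $\pi(v_x)$ form a $U$-invariant subspace.

Replace $\xi$ by its component orthogonal to that subspace. The upper bound in (12) still holds, and so does the lower bound for $g=v_x$. Since $\operatorname{bw}(v_{e_q})=q$, we get
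$$\|\xi\|\ge q/2.\tag{13}$$

Let $E$ be the spectral measure of $x\mapsto\pi(v_x)$ on the character group of the countable discrete group $V$. For a set $B$ of characters put $\nu(B)=\|E(B)\xi\|$. Then $\nu^2$ is a measure of total mass $\|\xi\|^2$ that gives no mass to the trivial character. For a nontrivial character $\chi$, let $\iota(\chi)$ be the least $j$ such that $\chi$ is nontrivial on $\Bbbk_0e_j$.

The vector $\xi-E(\iota\le2)\xi$ is the projection of $\xi$ onto the vectors fixed by the subgroup $\{v_x:x\in\Bbbk_0e_1+\Bbbk_0e_2\}$. So it lies in the closed convex hull of the orbit of $\xi$ under this subgroup. Elements of the subgroup have $\operatorname{bw}\le2$. Hence
$$\nu(\iota\le2)\le2\kappa.\tag{14}$$

If $T\in U$ fixes $e_0$, then $Tv_xT^{-1}=v_{Tx}$. Writing $B\circ T=\{\chi\circ T:\chi\in B\}$, we get $E(B\circ T)=\pi(T)^{-1}E(B)\pi(T)$. Therefore
$$\nu(B\circ T)\ge\nu(B)-\kappa\operatorname{bw}(T).\tag{15}$$

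Fix a residue $c$ modulo $3$. Let $T_c$ send $e_{j-2}$ to $e_{j-2}+e_j$ for all $j\equiv c$ with $3\le j\le q$, and fix the other basis vectors. Let $T_c'$ agree with $T_c$, except that it also sends $e_{j-1}$ to $e_{j-1}+e_j$ for these $j$. Both matrices satisfy $(T-1)^2=0$, so both have $\operatorname{bw}\le2$.

Let $B_c=\{\iota\ge3,\ \iota\equiv c\}$. If $\chi\in B_c$ and $\iota(\chi)=j$, then both $\chi\circ T_c$ and $\chi\circ T_c'$ have $\iota=j-2$. The first is trivial on $\Bbbk_0e_{j-1}$ and the second is not. So $B_c\circ T_c$ and $B_c\circ T'_c$ are disjoint subsets of $\{\iota\equiv c-2\}$. By (15),
$$\nu(B_c)\le\tfrac1{\sqrt2}\,\nu(\iota\equiv c-2)+2\kappa .$$
Taking the Euclidean norm over the three residues gives $\nu(\iota\ge3)\le\|\xi\|/\sqrt2+2\sqrt3\,\kappa$. Adding (14),
$$\|\xi\|\le\|\xi\|/\sqrt2+(2+2\sqrt3)\,\kappa .$$
So $\|\xi\|\le19\kappa$, and (13) gives $\kappa\ge q/38$. This completes the proof of Theorem B. ∎

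## 6. Proof of Theorem C

We use §§4.1–4.2 with $\rho=d_{\mathcal M}$.

For each $k\le dN$, consider the modules in $X$ whose jumps lie in $\{1,\dots,k\}$. Their pointwise dimensions are at most $N$, so they have at most $(N+1)^{k^{2d}}$ different rank invariants. Choose one module $T$ for each rank invariant.

For an increasing $a\in\mathbb R^k$, let $T[a]$ be the move of $T$ along $j\mapsto a_j$. By (8), $\rho(T[a],T[a'])\le|a-a'|$. Every $P\in X$ with exactly $k$ jumps satisfies $\rho(P,T[a(P)])=0$ for one of the chosen $T$, as one sees by moving its jumps to $1,\dots,k$ and back.

On $Y_R$ define
$$b_{R,k,T}(P)=\min\big(R,\ \rho(P,T[a(P)])\big)$$
if $P$ has exactly $k$ jumps, and $b_{R,k,T}(P)=0$ otherwise. By Lemma 4 this function is $16$-Lipschitz. Extend it to $X$ by (9), and put
$$F=\Theta\oplus(\delta_k)_k\oplus(\beta_R\,b_{R,k,T})_{R,k,T}.$$
Every coordinate is $O(1)$-Lipschitz. The number of coordinates that are nonzero at a given module is bounded in terms of $d$ and $N$. So $F$ is Lipschitz, with a constant depending only on $d$ and $N$.

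Let $t=\rho(M,M')>0$ and $\gamma=10^{-4}$. One of the $dN+1$ intervals $[\gamma^{i+1}t,\gamma^it)$, $0\le i\le dN$, contains no $\delta_k(M)$. Write it as $[\gamma h,h)$. We show that
$$\|F(M)-F(M')\|\ge\gamma h\ge\gamma^{dN+1}t .$$
We may assume $|\delta_k(M)-\delta_k(M')|\le\gamma h$ for all $k$. Let $k$ be the least index with $\delta_k(M)<\gamma h$. Choose $P,P'\in X_k$ within $\zeta=2\gamma h$ of $M,M'$. If $k=1$, Lemma 5(i) finishes the proof.

If $k\ge2$, then $\delta_{k-1}(M)\ge h$, so Lemma 5(ii) applies with $R>h/4$. Also $\rho(P,P')\ge t-2\zeta\ge h/2$. There are two cases.

* If $|a(P)-a(P')|\ge h/4$, then $\|\Theta(M)-\Theta(M')\|\ge h/8-64\zeta\ge\gamma h$.
* Otherwise, choose $T$ with $\rho(P,T[a(P)])=0$. Then $b_{R,k,T}(P)=0$, while
$$b_{R,k,T}(P')\ge\min\big(R,\ \rho(P,P')-|a(P)-a(P')|\big)\ge h/4 .$$
Since $\beta_R(M)=\beta_R(M')=1$, the corresponding coordinate of $F$ differs at $M$ and $M'$ by at least $h/4-64\zeta\ge\gamma h$.

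This proves Theorem C. ∎
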